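\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HZ}{\mathrm{H}\mathbf{Z}}
\newcommand{\HF}{\mathrm{H}\mathbf{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\gKU}{\mathbf{KU}}
\newcommand{\gKO}{\mathbf{KO}}
\newcommand{\gTMF}{\mathbf{TMF}}
\newcommand{\dual}[1]{\widehat{#1}}
\DeclareMathOperator{\Aut}{Aut}
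\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\begin{document}
\title{On the detection of Galois extensions,\\ with applications to geometric fixed point spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
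\maketitle

\begin{abstract}
In this article, an action of a finite group on an $\E_\infty$-ring $B$ is shown to be faithfully Galois exactly when the induced action on $\HZ\otimes B$ is. In finite chromatic height, the Galois property is therefore a rational one. This turns Davies' theorem on the geometric fixed points of tempered cohomology theories into a necessary and sufficient criterion, valid for all extensions of finite groups, all families of subgroups, and all global ring spectra of finite height with a rational K\"unneth formula. For tempered theories, the action of the whole $2$-group $\Aut(\B K)$ is shown to be Galois at each height, though usually not integrally, and two questions of Davies are answered.

As an application, we determine when perfect modules over these equivariant ring spectra decompose as a single pullback of nonequivariant categories. For equivariant $K$-theory, this happens precisely when every element of the group has prime power order.
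\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let a finite group $G$ act on an $\E_\infty$-ring $B$, and put $P=B^{hG}$. Following Rognes \cite{Rog08}, the map $P\to B$ is a \emph{$G$-Galois extension} if
\[\gamma\colon B\otimes_P B\to\prod_G B,\qquad \gamma_g(b\otimes b')=b\,g(b'),\]
is an equivalence, and it is \emph{faithful} if $B\otimes_P-$ is conservative. We call the action \emph{Galois} when both conditions hold. Modules descend along such extensions, which accounts for their role in the study of fundamental groups \cite{Mat16} and algebraic $K$-theory \cite{CMNN20}. They can be hard to recognise: as $\KO\to\KU$ shows, the action on homotopy groups need not be free. A standard way to produce them is to take global sections of a torsor over a $0$-affine stack \cite{MM15}.

Davies \cite{Dav26} recently found a large family in this way. An oriented $\P$-divisible group $\G$ over a stack $\M$ has an associated \emph{tempered cohomology theory} \cite{Lur19}, represented by a global $\E_\infty$-ring $A$ \cite{GLP24,BDL26}. Examples are equivariant $K$-theory $\gKU$ and $\gKO$ and equivariant topological modular forms $\gTMF$. If $\M$ is $0$-affine and $K$ is a finite abelian group, then \cite[Th.B]{Dav26} states that $\Aut(K)$ acts in a Galois fashion on the geometric fixed points $\Phi^KA$.

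Our aim is to give a general method for recognising Galois actions (Theorem~\ref{A}), and to use it to find the exact range of Davies' theorem (Theorems~\ref{B} and~\ref{C}). We then treat the larger group $\Aut(\B K)$ (Theorem~\ref{D}) and the consequences for equivariant module categories (Theorem~\ref{E}).

\subsection*{The general statement}
Say that $B$ has \emph{finite height} if $\HF_p\otimes B=0$ for every prime $p$, or equivalently if $\HZ\otimes B$ is the rationalisation $B_\Q$. This holds whenever each $B_{(p)}$ is $L_n^f$-local for some $n$.

\begin{theoremalph}\label{A}
An action of a finite group on an $\E_\infty$-ring $B$ is Galois if and only if the induced action on $\HZ\otimes B$ is Galois. If $B$ has finite height, then the action is Galois if and only if it is Galois on $B_\Q$, and every Galois extension $B^{hG}\to B$ is faithful.
\end{theoremalph}

Thus an $\E_\infty$-ring of finite height cannot ramify at a prime. The last clause answers Rognes' question on faithfulness \cite[Q.4.3.6]{Rog08} positively in finite height; Wieland's counterexample \cite{Rog10} lives over $\HF_p$.

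The theorem is a Galois-theoretic counterpart of May's nilpotence conjecture, proved by Mathew--Naumann--Noel \cite{MNN15}, and it relies on that result. The idea of using $\E_\infty$-structures to pass from rational to chromatic information is also central to \cite{CMNN20}. Our other tools are the Tate diagonal of Nikolaus--Scholze \cite{NS18} and the $p$-derivation of Carmeli--Schlank--Yanovski \cite{CSY22}.

\subsection*{Global and tempered cohomology theories}
Let $A$ be a global $\E_\infty$-ring with underlying ring $R$. We say that $A$ has finite height if $R$ does. We say that $A$ is \emph{rationally K\"unneth} if $A^N\otimes_RA^L\to A^{N\times L}$ is a rational equivalence for all finite groups $N$ and $L$.

\begin{theoremalph}\label{B}
Let $A$ be a rationally K\"unneth global $\E_\infty$-ring of finite height. Let $N$ be a normal subgroup of a finite group $H$, and let $\calF$ be a family of subgroups of $N$ closed under $H$-conjugation. Consider the action of $W=H/N$ on $B=(\widetilde E\calF\otimes A)^N$.
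\begin{enumerate}
\item The action is Galois if and only if $C_H(K)\leq N$ for every $K\leq N$ with $K\notin\calF$ and $\Phi^KA\neq0$.
\item The Tate construction $B^{tW}$ vanishes if and only if the index $[C_H(K):C_N(K)]$ is invertible in $\Phi^KA$ for every $K\leq N$ with $K\notin\calF$.
\end{enumerate}
\end{theoremalph}

Davies' theorem is the case where $A$ is tempered over a $0$-affine base, $N=K$ is abelian, $H=K\rtimes\Aut(K)$, and $\calF$ consists of the proper subgroups of $K$. The K\"unneth hypothesis is the right replacement for $0$-affineness. Recall that $\M$ is \emph{$0$-semiaffine} if global sections preserve colimits.

\begin{theoremalph}\label{C}
Let $A$ be the tempered cohomology theory of an oriented $\P$-divisible group over a $0$-semiaffine stack $\M$. Then $A$ has finite height, and the action of $\Aut(K)$ on $\Phi^KA$ is Galois for all finite abelian $K$ if and only if $A$ is rationally K\"unneth. This holds whenever the rationalisation $\M_\Q$ is $0$-affine.
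\end{theoremalph}

\begin{remark}
We record a few features of these statements.
\begin{itemize}
\item The classical Weyl group $W_HK=N_HK/K$ acts in a Galois fashion on a nonzero $\Phi^KA$ if and only if $C_H(K)\leq K$. In \cite{Dav26}, this action is reached only for split extensions or for particular $\G$ and $K$.
\item The group $N$ may be nonabelian. Frobenius groups give examples (Example~\ref{ex:frob}).
\item The equivalent conditions of Theorem~\ref{C} can fail (Example~\ref{ex:fail}), so $0$-affineness cannot simply be deleted from Davies' theorem.
\end{itemize}
\end{remark}

\subsection*{The full automorphism group}
The group that naturally acts on $\Phi^KA$ is the $2$-group $\calG=\Aut(\B K)$, with $\pi_0\calG=\Aut(K)$ and $\pi_1\calG=K$. Davies asks whether the quotient of the stack of injections $\Inj(\dual K,\G)$ by $\calG$ is affine over $\M$ \cite[\S2.2]{Dav26}, and whether the $\calG$-action on $\Phi^KA$ factors through $\Aut(K)$, in particular for elliptic cohomology and cyclic $K$ \cite[\S3.1]{Dav26}. Both answers are negative. The strongest statement one could hope for is that all of $\calG$ acts in a Galois fashion. This is true at each height, and we determine how it fails integrally.

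\begin{theoremalph}\label{D}
Let $A$ be tempered over a $0$-affine stack $\M$, let $K$ be finite abelian, and put $B=\Phi^KA$.
\begin{enumerate}
\item For every prime and every $0\leq n<\infty$, the ring $L_{K(n)}B$ is a faithful $K(n)$-local $\calG$-Galois extension of its homotopy fixed points.
\item The following are equivalent:
\begin{enumerate}
\item[(a)] the order of $K$ is invertible in $B$;
\item[(b)] the $\calG$-action on $B$ factors through $\Aut(K)$;
\item[(c)] the functor $\Mod(B^{h\calG})\to\Mod(B)^{h\calG}$ is an equivalence.
\end{enumerate}
They imply the following condition, and are equivalent to it if $\pi_*R$ is countable:
\begin{enumerate}
\item[(d)] the map $B\otimes_{B^{h\calG}}B\to B^{\calG}$ is an equivalence.
\end{enumerate}
\item The stack $\Inj(\dual K,\G)/\calG$ is affine over $\M$ only if it is empty or $K$ is trivial.
\end{enumerate}
\end{theoremalph}

For instance, (a)--(d) all fail for $\Phi^{C_m}\gTMF$ with $m\geq2$. For $n\geq2$, every $K(n)$-local action of the connected group $\B K$ is Galois by \cite[Th.B]{BCSY24}. That result says nothing about $\pi_0\calG$, and its analogue at height one is false.

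\subsection*{Splitting equivariant module categories}
Write $A/\calF=\widetilde E\calF\otimes A$, and $A/e$ when $\calF$ contains only the trivial group. Krause \cite{Kra20} and Naumann--Pol--Ramzi \cite{NPR24} express $\Perf_H(A)$ as an iterated pullback. We say that this decomposition \emph{collapses} if geometric fixed points identify $\Perf_H(A/e)$ with the product in the square
\[\begin{tikzcd}
\Perf_H(A)\ar[r]\ar[d]&\prod_{(K)\neq e}\Perf(\Phi^KA)^{hW_HK}\ar[d]\\
\Perf(R)^{hH}\ar[r]&\Perf(R)^{tH},
\end{tikzcd}\]
which is then a pullback. In \cite[\S4]{Dav26}, collapse is proved for the nonabelian groups $C_p\rtimes C_\ell$, and in the case of $K$-theory for $p$-groups and five further groups. Here is the complete list.

\begin{theoremalph}\label{E}
Let $A$ be tempered over a $0$-affine stack. Suppose that $\G$ has the same height $h\geq1$ at all primes and that no prime is invertible in $R$. The decomposition of $\Perf_H(A)$ collapses if and only if
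\begin{enumerate}
\item $h=1$ and every element of $H$ has prime power order, or
\item $h\geq2$ and $H$ is trivial, of prime order, or nonabelian of order $p\ell$ for primes $p,\ell$.
\end{enumerate}
\end{theoremalph}

By Suzuki's classification \cite{Suz62}, the nonabelian simple groups which occur for $\gKU$ and $\gKO$ are exactly $\mathrm{PSL}_2(q)$ for $q=5,7,8,9,17$, together with $\mathrm{PSL}_3(4)$, $\mathrm{Sz}(8)$ and $\mathrm{Sz}(32)$.

\subsection*{Outline}
Theorem~\ref{A} is proved in \S\ref{sec:detect}, which uses no equivariant or geometric input. Theorems~\ref{B} and~\ref{C} are deduced in \S\ref{sec:global} from a computation in the rational Burnside ring. The $2$-group $\Aut(\B K)$ is the subject of \S\ref{sec:2group}, and \S\ref{sec:decomp} contains the applications to module categories.

\subsection*{Notation}
Categories are $\infty$-categories and rings are $\E_\infty$-rings unless stated otherwise. We write $\B G$ for a classifying space, $B^X$ for the cochains on a space $X$, and $\dual K$ for a Pontryagin dual. The idempotent in $\pi_0\prod_GB$ supported at $1\in G$ is $e_1$. Families of subgroups may be empty. Our conventions on stacks are those of \cite{Dav26}.

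\section{Detecting Galois actions}\label{sec:detect}
\begin{center}\emph{Throughout this section, a finite group $G$ acts on a ring $B$, and $P=B^{hG}$.}\end{center}

\subsection{Basics of Galois actions}
By \cite[Pr.6.3.3]{Rog08}, the action is Galois if and only if $\gamma$ is an equivalence and $B^{tG}=0$. We use two permanence properties and two nilpotence theorems.
\begin{enumerate}
\item[(G1)] If the action is Galois, then $\Mod_P\to\Mod_B^{hG}$ is a symmetric monoidal equivalence \cite[Th.9.4]{Mat16}. Hence, for any equivariant ring map $B\to B'$, we have $B'\simeq B\otimes_P(B')^{hG}$, and the action on $B'$ is Galois \cite[Lm.7.1.1]{Rog08}.
\item[(G2)] A Galois action restricts to a Galois action of any $L\leq G$. If $L$ is normal, the action of $G/L$ on $B^{hL}$ is Galois \cite[Th.7.2.3]{Rog08}.
\item[(N1)] A ring $F$ with $\HZ\otimes F=0$ is zero \cite{MNN15}.
\item[(N2)] An $\E_1$-ring which is $K(n)$-acyclic for all primes and all $0\leq n\leq\infty$ is zero \cite[Th.3]{HS98}.
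\end{enumerate}

\begin{lemma}\label{lm:trivial}
Let $F$ be a nonzero algebra over a prime field $k$. The trivial action of a nontrivial finite group on $F$ is not Galois.
\end{lemma}

\begin{proof}
By (G2), we may take the group to be $C_p$. If $k\neq\F_p$, then $F^{hC_p}=F$ and $\gamma$ is the diagonal, which is not an equivalence. If $k=\F_p$, then a shift of $\HF_p$ is a retract of $F$, so $F^{tC_p}\neq0$.
\end{proof}

The next lemma is a spectral form of the criterion of Chase--Harrison--Rosenberg \cite{CHR65}. It allows us to apply (N2) to the failure of the Galois condition.

\begin{lemma}\label{lm:ring}
Suppose that $B^{tG}=0$. Then the cofibre $C$ of $\gamma$ admits an $\E_1$-ring structure whose unit is the image of $e_1$. In particular, the action is Galois if $e_1$ lies in the image of $\pi_0\gamma$.
\end{lemma}

\begin{proof}
Let $\calC=\Mod_B(\Sp^{\B G})$. The Tate construction of an object of $\calC$ is a $B^{tG}$-module, so it vanishes. Thus $(-)^{hG}\colon\calC\to\Mod_P$ preserves colimits, and the unit of its adjunction with $B\otimes_P-$ is an equivalence.

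Let $M=\prod_GB\in\calC$ be coinduced from the $B$-module $B$. Then $M^{hG}\simeq B$, and the counit at $M$ is $\gamma$. Hence $C$ is an object of $\calC$ with $C^{hG}=0$, and so $\map_\calC(B\otimes_PB,C)=0$. As $G$ is finite, $M$ is also induced from $B$. It therefore corepresents the underlying spectrum functor, with universal class $e_1$. This gives equivalences
\[\map_\calC(C,C)\simeq\map_\calC(M,C)\simeq C\]
which send the identity to the image of $e_1$.
\end{proof}

The same preservation of colimits shows that, if $B^{tG}=0$, then
\begin{equation}\label{eq:basechange}
\HZ\otimes B^{hG}\simeq(\HZ\otimes B)^{hG}.
\end{equation}

\subsection{Vanishing of Tate constructions}
\begin{prop}\label{pr:tate}
If the action on $\HZ\otimes B$ is Galois, then $B^{tG}=0$.
\end{prop}

Since the Tate construction does not commute with $\HZ\otimes-$, we first compare it with a colimit. The construction is a variant of the Frobenius maps of \cite[\S IV.1--2]{NS18}.

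\begin{lemma}\label{lm:frob}
Let $G=C_p$, and let $F$ be the colimit of $B\colon\B C_p\to\CAlg$. Then there is a ring map $F\to B^{tC_p}$.
\end{lemma}

\begin{proof}
For $s\in\B C_p$ and a spectrum $X$, let $N_sX\in\Sp^{\B C_p}$ be the local system $t\mapsto X^{\otimes\Map(s,t)}$. The functor $N_s$ is symmetric monoidal and natural in $s$. On rings, it is left adjoint to evaluation at $s$.

The functor $X\mapsto(N_sX)^{tC_p}$ is exact and lax symmetric monoidal, and the identity of $\Sp$ is initial among such functors; see \cite[Pr.III.1.1 \& Pr.III.3.1]{NS18} and \cite[Cor.6.9]{Nik16}. By initiality, the resulting Tate diagonals $X\to(N_sX)^{tC_p}$ are natural in $s$ as well as in $X$. Taking $X=B(s)$ and composing with the counit gives ring maps
\[B(s)\to(N_sB(s))^{tC_p}\to B^{tC_p},\]
natural in $s\in\B C_p$. These form a cocone on $B$.
\end{proof}

\begin{lemma}\label{lm:sylow}
For $X\in\Sp^{\B G}$, the spectrum $X^{tG}$ is a retract of $\bigoplus_pX^{tG_p}$, where $G_p$ is a Sylow $p$-subgroup and $p$ runs over the primes dividing $|G|$.
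\end{lemma}

\begin{proof}
The composite $\Sph\to\Sph[G/G_p]\to\Sph$ of transfer and projection has underlying degree $[G:G_p]$. For $G\neq e$, a linear combination of these composites has degree one, so it is an equivalence in $\Sp^{\B G}$. Now tensor with $X$ and apply $(-)^{tG}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:tate}]
First let $G=C_p$, and let $F$ be as in Lemma~\ref{lm:frob}. The map $B\to F$ is equivariant for the trivial action on $F$. For each prime field $k$, the trivial action on $\mathrm Hk\otimes F$ is then Galois, by (G1) applied to $\HZ\otimes B\to\mathrm Hk\otimes F$. By Lemma~\ref{lm:trivial}, all of these rings vanish. Hence $\HZ\otimes F=0$, and $F=0$ by (N1). As $B^{tC_p}$ is an $F$-algebra, it is zero.

Next let $G$ be a $p$-group, and induct on its order. Choose a central subgroup $Z$ of order $p$. By (G2) and the first case, $B^{tZ}=0$. By (\ref{eq:basechange}) and (G2), the action of $G/Z$ on $\HZ\otimes B^{hZ}$ is Galois, so $(B^{hZ})^{t(G/Z)}=0$. The norm map of $G$ is the composite
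\[(B_{hZ})_{h(G/Z)}\to(B^{hZ})_{h(G/Z)}\to(B^{hZ})^{h(G/Z)},\]
and both maps are equivalences. The general case follows from (G2) and Lemma~\ref{lm:sylow}.
\end{proof}

\subsection{Proof of the detection theorem}
\begin{theorem}\label{th:detect}
The action on $B$ is Galois if and only if the action on $\HZ\otimes B$ is Galois.
\end{theorem}

The remaining ingredient removes denominators. It adapts the argument by which power operations prove (N1) in \cite{MNN15,CSY22}.

\begin{lemma}\label{lm:delta}
Let $1\leq n<\infty$, and let $f\colon D\to\prod_GB'$ be a map of $K(n)$-local rings. If $me_1$ lies in the image of $\pi_0f$ for some integer $m\neq0$, then so does $e_1$.
\end{lemma}

\begin{proof}
By \cite[Df.4.1.1 \& Th.4.3.2]{CSY22}, the ring $\pi_0$ of a $K(n)$-local ring carries an operation $\delta$, natural for ring maps, with $\delta(m)=(m-m^p)/p$ for all integers $m$. Suppose $f(d)=me_1$. Applying naturality to each component of $f$ gives
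\[f(\delta d)=\tfrac{m-m^p}{p}\,e_1.\]
If $p$ divides $m$, this lowers the $p$-adic valuation of the coefficient by one. Iterating, we may assume that $m$ is prime to $p$, and hence a unit in $\pi_0D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:detect}]
One direction is (G1). Suppose that the action on $\HZ\otimes B$ is Galois. Then $B^{tG}=0$ by Proposition~\ref{pr:tate}, so the cofibre $C$ of $\gamma$ is an $\E_1$-ring by Lemma~\ref{lm:ring}. By (\ref{eq:basechange}), the map $\HZ\otimes\gamma$ is the Galois map of $\HZ\otimes B$. Thus $\HZ\otimes C=0$, and $C$ is acyclic for $K(0)$ and $K(\infty)$.

In particular, the unit of $C$ is torsion, which means that $me_1$ lies in the image of $\pi_0\gamma$ for some $m\neq0$. For each prime and each $1\leq n<\infty$, Lemma~\ref{lm:delta} shows that $e_1$ lies in the image of $\pi_0L_{K(n)}\gamma$. The unit of $L_{K(n)}C$ is therefore zero. By (N2), $C=0$.
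\end{proof}

The following completes the proof of Theorem~\ref{A}.

\begin{cor}\label{cor:rational}
If $B$ has finite height, the following are equivalent:
\begin{enumerate}
\item the action on $B$ is Galois;
\item $\gamma$ is an equivalence;
\item $e_1$ lies in the image of $\pi_0\gamma\otimes\Q$;
\item the action on $B_\Q$ is Galois.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly 1 implies 2 and 2 implies 3. The rationalisation of $\gamma$ factors through the Galois map of $B_\Q$, and $(B_\Q)^{tG}=0$. So 3 implies 4 by Lemma~\ref{lm:ring}. Finally, 4 implies 1 by Theorem~\ref{th:detect}, as $\HZ\otimes B\simeq B_\Q$.
\end{proof}

\begin{example}
Complex conjugation acts on $\pi_*\KU=\Z[u^{\pm1}]$ by $u\mapsto-u$, so $\gamma$ sends $\frac12(1\otimes1+u\otimes u^{-1})$ to $e_1$. This recovers Rognes' theorem that $\KO\to\KU$ is a faithful Galois extension. On the other hand, conjugation on the discrete ring $\Z[i]$ shows that $\Q$ cannot replace $\Z$ in Theorem~\ref{th:detect}.
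\end{example}

To prove that Tate constructions are nonzero, we will map to height one.

\begin{lemma}\label{lm:point}
Let $F$ be a ring of finite height in which $p$ is not invertible. Then there is a ring map $F\to E$, where $E$ is the height one Lubin--Tate theory of an algebraically closed field $k$ of characteristic $p$. If $Z'$ has index $p$ in a cyclic $p$-group $Z$, then $(E^{\B Z'})^{t(Z/Z')}\neq0$. Moreover, $\pi_*E^{tC_p}$ is a graded field of characteristic zero.
\end{lemma}

\begin{proof}
The $\E_1$-ring $F\otimes\mathrm{End}(\Sph/p)$ is nonzero, so (N2) gives $K(n)\otimes F\neq0$ for some $1\leq n<\infty$ at $p$. By Hahn's theorem \cite{Hah16}, $K(1)\otimes F\neq0$. Every nonzero $K(1)$-local ring maps to such an $E$ \cite[Th.D]{BSY22}.

The ring $\pi_0E^{\B Z}$ is the group ring $W(k)[\dual Z]$. The Tate construction is obtained from $E^{\B Z}$ by inverting the Euler class $1-\lambda$, where $\lambda$ is a character with kernel $Z'$. Evaluating at a generator of $Z$ shows that this class is not nilpotent. For $Z=C_p$, the result has homotopy groups $W(k)[\zeta_p,\frac1p][u^{\pm1}]$.
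\end{proof}

We leave open whether the colimit in Lemma~\ref{lm:frob} is the only obstruction.

\begin{question}
Suppose that the colimit of $B\colon\B L\to\CAlg$ vanishes for every subgroup $L\leq G$ of prime order. Is the action Galois?
\end{question}

\section{Galois extensions from global ring spectra}\label{sec:global}
A \emph{global ring} $A$ is a commutative algebra in global spectra for the family of finite groups \cite{Sch18}. It has an underlying genuine $H$-ring $A_H$ for each finite group $H$. The fixed points $A^K$ are functorial in the groupoid $\B K$, and they are algebras over $R=A^e$ by inflation. The group $\Aut(\B K)$ acts on $A^K$ and $\Phi^KA$. For $K\leq H$, the Weyl group acts through the map $W_HK\to\Aut(\B K)$ that classifies the fibration $\B N_HK\to\B W_HK$.

\subsection{A criterion in terms of centralisers}
\begin{center}\emph{In this subsection, $A$, $H$, $N$, $\calF$, $W$ and $B$ are as in Theorem~\ref{B}.}\end{center}

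The ring $B$ and all the $\Phi^KA$ are $R$-algebras, so they have finite height. Both necessity statements come from the next lemma.

\begin{lemma}\label{lm:central}
Let $K\leq N$ with $K\notin\calF$, let $Z\leq C_H(K)$ be cyclic, and put $Z'=Z\cap N$. Then there is a $Z/Z'$-equivariant ring map $B\to(\Phi^KA)^{\B Z'}$, where $Z/Z'$ acts on the target through the covering $\B Z'\to\B Z$.
\end{lemma}

\begin{proof}
The map of orbits $H/K\to H/N$ commutes with the right action of $N_HK$. Hence the ring map $B\to(\widetilde E\calF\otimes A)^K\to\Phi^KA$ is $Z$-equivariant. The pullback of the extension $N_HK\to W_HK$ to $Z$ is $K\times Z$, so the action of $Z$ on $\Phi^KA$ is trivial. The action on $B$ factors through $Z/Z'$, and we conclude by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, part 1]
Assume the condition on centralisers. Let $\epsilon$ be the idempotent in the rational Burnside ring of $N\times N$ whose mark is $1$ at the subgroups conjugate into the diagonal, and $0$ at all others. By the K\"unneth hypothesis, its image in $\pi_0A^{N\times N}_\Q$ lifts to a class $d\in\pi_0(A^N\otimes_RA^N)_\Q$. We also write $d$ for its image in $\pi_0(B\otimes_{B^{hW}}B)_\Q$.

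An element $w=hN$ acts on $A^N$ by restriction along $n\mapsto h^{-1}nh$. Thus $\gamma_w(d)$ is the image of the idempotent $\Delta_h^*\epsilon$, where
\[\Delta_h\colon N\to N\times N,\qquad n\mapsto(n,h^{-1}nh).\]
The mark of $\Delta_h^*\epsilon$ at $K\leq N$ is $1$ exactly when $\Delta_h(K)$ is conjugate into the diagonal, that is, when $h\in C_H(K)N$. In particular, $\gamma_1(d)=1$. If $w\neq1$, then by assumption the mark is zero at every $K$ where the geometric fixed points of $\widetilde E\calF\otimes A$ are nonzero. Geometric fixed points are jointly conservative, so the summand of $(\widetilde E\calF\otimes A_N)_\Q$ cut out by $\Delta_h^*\epsilon$ vanishes, and $\gamma_w(d)=0$. Hence $\gamma(d)=e_1$, and Corollary~\ref{cor:rational} applies.

Conversely, suppose that $K\leq N$ has $K\notin\calF$ and $\Phi^KA\neq0$, and that some $h\in C_H(K)$ lies outside $N$. Put $Z=\langle h\rangle$. By (N1), $F=(\Phi^KA)_\Q$ is nonzero. Lemma~\ref{lm:central} gives an equivariant map $B\to F^{\B Z'}\simeq F$, where the nontrivial group $Z/Z'$ acts trivially on $F$. By (G1), (G2) and Lemma~\ref{lm:trivial}, the action on $B$ is not Galois.
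\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, part 2]
Assume the condition on indices. The index $[C_H(K):C_N(K)]$ is the order of the image of $C_H(K)$ in $W$, so the condition passes to subgroups of $W$. By Lemma~\ref{lm:sylow}, we may assume that $W$ is a $p$-group. Consider the family
\[\calF'=\calF\cup\{K\leq N:C_H(K)\not\leq N\}.\]
By part 1, the action on $B'=(\widetilde E\calF'\otimes A)^N$ is Galois, so $(B')^{tW}=0$. For $K\in\calF'\setminus\calF$, the index is a nontrivial power of $p$, so $p$ is invertible in $\Phi^KA$. Checking on geometric fixed points, $p$ acts invertibly on the fibre of $\widetilde E\calF\otimes A_N\to\widetilde E\calF'\otimes A_N$, and hence on the fibre of $B\to B'$. The Tate construction of this fibre vanishes, so $B^{tW}=0$.

Conversely, suppose that $K\leq N$ lies outside $\calF$, and that $p$ divides $[C_H(K):C_N(K)]$ without being invertible in $\Phi^KA$. Choose a cyclic $p$-group $Z\leq C_H(K)$ whose image in $W$ has order $p$. Lemmas~\ref{lm:central} and~\ref{lm:point} give ring maps
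\[B^{tW}\to B^{t(Z/Z')}\to(E^{\B Z'})^{t(Z/Z')}\neq0.\qedhere\]
\end{proof}

\subsection{Tempered cohomology theories}\label{ssec:tempered}
Let $A$ be the tempered cohomology theory of an oriented $\P$-divisible group $\G$ over a $0$-semiaffine stack $\M$, so that $R=\Gamma(\M)$. We use the following facts from \cite[Th.E, Th.F, Pr.5.4.4 \& \S5.5]{BDL26}, which are reviewed in \cite[\S2.2 \& \S3.1]{Dav26}.
\begin{enumerate}
\item[(T1)] For abelian $K$, the ring $A^K$ is the global sections of the finite flat $\M$-stack $\G(\B K)=\Hom(\dual K,\G)$.
\item[(T2)] For abelian $K$, there is an $\Aut(\B K)$-equivariant equivalence $\Phi^KA\simeq\Gamma\Inj(\dual K,\G)$. Here $\Inj(\dual K,\G)\subseteq\G(\B K)$ is the open substack whose geometric points are the injections $\dual K\to\G(k)$. It is affine over $\M$ and compatible with base change.
\item[(T3)] For nonabelian $K$, we have $\Phi^KA=0$.
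\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Spec R'\to\M$ be any map. The orientation makes the $p$-completion of $R'$ complex periodic, with a formal group of finite height. Over $\HF_p\otimes R'$ this formal group is also additive, so $\HF_p\otimes R'=0$. As $\Gamma$ preserves colimits, $\HF_p\otimes R=0$, and $A$ has finite height.

Next, it suffices to check the K\"unneth formula for abelian groups. Indeed, $A_N\otimes_RA^L\to(A_{N\times L})^L$ is a map of $A_N$-modules. By (T3), it is a rational equivalence once it is so on the fixed points of all abelian subgroups of $N$. Apply this observation to each variable in turn.

If $\M_\Q$ is $0$-affine, then global sections over $\M_\Q$ are symmetric monoidal. Since $\G(\B K\times\B L)=\G(\B K)\times_\M\G(\B L)$, (T1) shows that $A$ is rationally K\"unneth. If $A$ is rationally K\"unneth, then the $\Aut(K)$-actions are Galois, by Theorem~\ref{B} for $K\leq K\rtimes\Aut(K)$.

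Conversely, suppose that all these actions are Galois, and let $K$ and $L$ be abelian groups killed by an integer $m$. The heights of $\G$ at the primes dividing $m$ are locally constant. They take finitely many values, because the unit of $\QCoh(\M)$ is compact. After splitting $\M$ into finitely many pieces, we may assume that they are constant. Over $\M_\Q$, the group $\G[m]$ is then \'etale and locally isomorphic to a fixed constant group $\dual{K_0}$. Thus $\Y=\Inj(\dual{K_0},\G)_\Q$ is a torsor over $\M_\Q$ for the group $U=\Aut(K_0)$.

Over $\Y$, the stack $\G(\B K)$ is constant on the $U$-set $S_K=\Hom(\dual K,\dual{K_0})$. Writing $D=\Gamma(\Y)=(\Phi^{K_0}A)_\Q$, we obtain
\[R_\Q\simeq D^{hU},\qquad A^K_\Q\simeq\Big(\prod_{S_K}D\Big)^{hU},\]
and likewise for $L$ and $K\times L$. The action on $D$ is Galois, so $(-)^{hU}$ is symmetric monoidal on equivariant $D$-modules by (G1). The K\"unneth formula now follows from $S_{K\times L}=S_K\times S_L$.
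\end{proof}

We will also need to know which primes are invertible in $\Phi^KA$. This is a form of the blueshift theorem of \cite[Cor.G]{BDL26}.

\begin{lemma}\label{lm:primes}
Under the hypotheses of Theorem~\ref{E}, $\Phi^KA\neq0$ if and only if $K$ is abelian of rank at most $h$. In that case, $p$ is invertible in $\Phi^KA$ if and only if $K$ has $p$-rank $h$.
\end{lemma}

\begin{proof}
By (T3), we may assume that $K$ is abelian. By $0$-affineness and (T2), $\Phi^KA$ is nonzero if and only if $\Inj(\dual K,\G)$ has a geometric point. Similarly, $p$ fails to be invertible if and only if there is such a point of characteristic $p$.

At a geometric point of $\M$, the group $\G(k)$ is divisible. Its $\ell$-rank is $h$ for $\ell\neq\operatorname{char}k$, and at most $h-1$ for $\ell=\operatorname{char}k$. It remains to see that the bound $h-1$ is attained in each characteristic $p$, and that $\M$ has a point of characteristic zero. Choose $\Spec R'\to\M$ with $p$ not invertible in $R'$, and a map $R'\to E$ as in Lemma~\ref{lm:point}. The residue field and the fraction field of $\pi_0E$ give the required points.
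\end{proof}

\subsection{Examples}
\begin{example}\label{ex:frob}
Let $A$ be $\gKU$, $\gKO$ or $\gTMF$, let $e\neq N\neq H$, and let $\calF=\{e\}$. As $\Phi^KA\neq0$ for every $K$ of prime order, the action of $H/N$ on $(A/e)^N$ is Galois if and only if $C_H(x)\leq N$ for all $x\in N$ other than the identity. This says exactly that $H$ is a Frobenius group with kernel $N$. The kernel can be nonabelian, as in $7^{1+2}\rtimes C_3$.
\end{example}

\begin{example}
The subgroup $C_4\leq Q_8$ is its own centraliser. Hence the Weyl action of $C_2$ on $\Phi^{C_4}\gTMF$ is Galois, although the extension is not split and $2$ is not invertible in this ring.
\end{example}

\begin{example}\label{ex:fail}
Let $p$ be odd, and let $\M=\Spec\KU_\Q/\F_p^\times$ be the quotient by the trivial action. This stack is $0$-semiaffine. Let $\G$ be $\Q_p/\Z_p$ twisted by the Teichm\"uller character. Then $\Inj(\dual{C_p},\G)=\Spec\KU_\Q$, and $\Aut(C_p)$ acts trivially on $\Phi^{C_p}A=\KU_\Q$. This action is not Galois.
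\end{example}

\section{The action of the full automorphism group}\label{sec:2group}
\begin{center}\emph{In this section, $A$ is tempered over a $0$-affine stack $\M$, the group $K$ is abelian,\\ $B=\Phi^KA$, and $\calG=\Aut(\B K)$.}\end{center}

Following \cite{Rog08}, a $\calG$-action is Galois in a given localisation of spectra if the analogue $B\otimes_{B^{h\calG}}B\to B^\calG$ of $\gamma$ is an equivalence there and the extension is faithful. The identity component of $\calG$ is $\B K$. Away from $|K|$, it has no effect.

\begin{lemma}\label{lm:invertible}
Let $B'$ be a $\calG$-equivariant $B$-algebra in which $|K|$ is invertible. Then the action on $B'$ factors through $\Aut(K)$, it is Galois, and $\Mod((B')^{h\calG})\simeq\Mod(B')^{h\calG}$.
\end{lemma}

\begin{proof}
Since $\Sph[\frac1{|K|}]\otimes\B K_+\simeq\Sph[\frac1{|K|}]$, every local system of $\Sph[\frac1{|K|}]$-modules on $\B^2K$ is constant. Thus $(B')^{h\B K}\to B'$ is an equivalence, which gives the factorisation. For the same reason, $\Mod(B')^{h\B K}\simeq\Mod(B')$ and $(B')^\calG\simeq\prod_{\Aut(K)}B'$. The claims now reduce to those for $\Aut(K)$, which follow from Theorem~\ref{C} and (G1).
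\end{proof}

\subsection{The monochromatic layers}
Fix a prime $p$ and $1\leq n<\infty$, and write $L=L_{K(n)}$. We show that $LB$ is locally a trivial torsor.

\begin{lemma}\label{lm:split}
There is a collection of $K(n)$-local $R$-algebras $R_i$ such that the functors $L(R_i\otimes_R-)$ are jointly conservative on $K(n)$-local $R$-modules, together with $\calG$-equivariant equivalences of $R_i$-algebras
\[L(R_i\otimes_RB)\simeq\prod_{S_i}R_i^{\calG}.\]
Here $S_i$ is a finite set and $\calG$ acts on each factor by translation.
\end{lemma}

\begin{proof}
We use three results of Lurie \cite{Lur19}. Over a $K(n)$-local ring, $\G$ is an extension of an \'etale $\P$-divisible group by the Quillen $p$-divisible group $\G^{\mathcal Q}$ (\S2.5). If the \'etale part has constant heights, then $\G\simeq\G^{\mathcal Q}\oplus\Lambda$ with $\Lambda$ constant after a faithfully flat extension (\S2.7). For such a split group over a $K(n)$-local ring, the tempered cohomology of $\B K$ is naturally the algebra of cochains on $\Map(\B T,\B K)$, where $T$ is the profinite dual of $\Lambda$ (\S4).

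Only the primes dividing $p|K|$ are relevant, so we discard the other summands of $\G$. For each $\Spec R'\to\M$, split $LR'$ into finitely many factors on which the heights are constant. Take a faithfully flat extension of each factor which splits $\G$, and localise it. These are the $R_i$. If $M$ is an $R$-module with $K(n)\otimes M\neq0$, then $K(n)\otimes M\otimes_RR'\neq0$ for some $R'$, by $0$-affineness. This persists under $K(n)$-localisation and faithfully flat extension, which gives conservativity.

Over $R_i$, the stack $\G(\B K)$ is a disjoint union of copies of $\Spec R_i^{\B K}=\Hom(\dual K,\G^{\mathcal Q})$ indexed by the homomorphisms $\alpha\colon T\to K$. The copy indexed by $\alpha$ consists of the homomorphisms with $\Lambda$-component $\dual\alpha$. If $\alpha$ is surjective, this copy lies in $\Inj(\dual K,\G)$. If not, it contains no injection over the vanishing locus of $(p,v_1,\ldots,v_{n-1})$, since $\G^{\mathcal Q}(k)=0$ there. This ideal is then the unit ideal in the corresponding factor of $R_i\otimes_RB$, so that factor is $K(n)$-acyclic.

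Consequently $L(R_i\otimes_RB)$ is the algebra of cochains on the subspace $X\subseteq\Map(\B T,\B K)$ of maps that are surjective on $\pi_1$. Each orbit map $\calG\to X$ is injective on $\pi_0$ and bijective on $\pi_1$, so it is an inclusion of components. Hence $X\simeq\calG\times S_i$, where $S_i$ is the set of surjections $T\to K$ modulo $\Aut(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}, part 1]
For $n=0$, apply Lemma~\ref{lm:invertible} to $B_\Q$. Let $n\geq1$. By ambidexterity \cite{HL13}, limits over the $\pi$-finite spaces $\calG$ and $\B\calG$ commute with $K(n)$-local tensor products. We may therefore check the Galois map after base change to each $R_i$. There it is a product of copies of the map
\[R_i^\calG\otimes_{R_i}R_i^\calG\to R_i^{\calG\times\calG},\]
composed with a shearing equivalence. This is an equivalence, as $R_i^{\B K}$ is a finite projective $R_i$-module. For faithfulness, let $M$ be a $K(n)$-local module over $P=(LB)^{h\calG}$. Ambidexterity gives $M\simeq L(M\otimes_PLB)^{h\calG}$, so $M$ vanishes if its base change does.
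\end{proof}

\begin{example}
Suppose that $\G$ has height $h\geq n$ at $p$, and let $K=(\Z/p^r)^{h-n}$. Then each $S_i$ is a point, so the fixed points are $LR$. For instance,
\[L_{K(1)}\TMF\to L_{K(1)}\Phi^{C_{p^r}}\gTMF\]
is a faithful $\Aut(\B C_{p^r})$-Galois extension.
\end{example}

\subsection{The integral action}
\begin{proof}[Proof of Theorem~\ref{D}, part 2]
Condition (a) implies the others by Lemma~\ref{lm:invertible}. Now suppose that a prime $p$ divides $|K|$ and is not invertible in $B$. Let $K_p$ be the Sylow $p$-subgroup of $K$, and choose $B\to E$ as in Lemma~\ref{lm:point}. We show that the other conditions fail.

\emph{Condition (b).} Let $L=L_{K(1)}$, so that $LB\neq0$. If $\B K$ acted trivially, then $(LB)^{h\B K}\to LB$ would be an equivalence, as $\B^2K$ is $K(1)$-acyclic \cite{RW80}. By Lemma~\ref{lm:split}, some base change of this map is a nonempty product of copies of $R_i\to R_i^{\B K}$ with $R_i\neq0$. But $R_i^{\B K}$ has rank $|K_p|>1$.

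\emph{Condition (c).} Suppose that $(-)^{h\calG}\colon\Mod(B)^{h\calG}\to\Mod(B^{h\calG})$ is an equivalence. Its composite with coinduction from $\Mod(B)$ is restriction of scalars, so coinduction preserves colimits. Hence so does $M\mapsto M^{\B K}$ on $B$-modules. This gives
\[E^{\B K}[\tfrac1p]\simeq(E[\tfrac1p])^{\B K}\simeq E[\tfrac1p],\]
which is false since $E^{\B K}$ is free of rank $|K_p|$.

\emph{Condition (d).} Suppose that (d) holds and that $\pi_*R$ is countable. Choose $C_p\leq K$, put $F=E^{tC_p}$, and consider the map of $B$-algebras
\[\phi\colon B^\calG\to B^{\B K}\to E^{\B C_p}\to F.\]
We show that the image of $\pi_0\phi$ is both uncountable and countable.

The reduced $B$-cochains of $\B K_p$ form a $p$-complete summand of $B^\calG$. On $\pi_0$ of this summand, $\phi$ is $\Z_p$-linear, because it factors through the $p$-complete ring $E^{\B C_p}$. The reduced class $|K_p|-\mathrm{tr}_e^{K_p}(1)$ maps to $|K_p|$, since transfers from the trivial group vanish in $F$. So the image contains $|K_p|\Z_p$, and it is uncountable.

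For $K'\leq K$, the $R$-module $A^{K'}$ is perfect by (T1) and $0$-affineness. As $B$ is built from countably many shifts of these, $\pi_*B$ is countable. Write $F$ as an $\omega_1$-filtered colimit of $B$-algebras with countable homotopy groups. Given one stage, there is a later stage in which every homogeneous class that dies in $F$ is zero and every other homogeneous class is a unit. Iterating countably often gives a factorisation $B\to F'\to F$ in which $\pi_*F'$ is a countable graded subfield of $\pi_*F$. Then $\phi$ factors through
\[D=F'\otimes_BB^\calG\simeq F'\otimes_PB,\qquad P=B^{h\calG}.\]

By (d), the multiplication $B\otimes_PB\to B$ is the map $B^\calG\to B$ given by evaluation at the identity. The transfer $B\to B^{\B K}$ is $B^\calG$-linear, and its composite with evaluation is multiplication by $|K|$ on homotopy groups. So the multiplication map has a bimodule section rationally. By base change, so does $D\otimes_{F'}D\to D$.

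Let $\sum a_j\otimes b_j\in\pi_*D\otimes_{\pi_*F'}\pi_*D$ be the image of $1$ under this section, with the $b_j$ homogeneous and linearly independent. For homogeneous $x$ we have $\sum xa_j\otimes b_j=\sum\pm a_j\otimes xb_j$, so the span of the $a_j$ is an ideal. It contains $1=\sum a_jb_j$. Thus $\pi_*D$ is finite dimensional over $\pi_*F'$, and hence countable. This is the desired contradiction.
\end{proof}

\begin{remark}
Some hypothesis is needed for (d) to imply (a). Take $K=C_p$ and $\G=\mu_{p^\infty}\oplus\Q_p/\Z_p$ over $\KU_p$. The decomposition in the proof of Lemma~\ref{lm:split} gives an equivariant equivalence $B\simeq\KU_p[\frac1p,\zeta_p]\times\KU_p^\calG$, and both factors satisfy (d). We do not characterise (d) for uncountable $\pi_*R$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{D}, part 3]
Put $\Y=\Inj(\dual K,\G)$, and suppose that $\Y/\calG$ is nonempty and affine over $\M$. After base change, we may assume that $\M$ is affine and that $\Y=\Spec B$ with $B\neq0$. Then $\calG\times\Y\simeq\Y\times_{\Y/\calG}\Y$ is affine, and so is its retract $\B K\times\Y=\Spec D$. The map $\Y\to\Spec D$ is a $K$-torsor, hence flat \cite[\S2.1]{Dav26}. Therefore
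\[\pi_0B\otimes_{\pi_0D}\pi_0B\cong\prod_K\pi_0B.\]
The projection $\B K\times\Y\to\Y$ shows that $\pi_0D\to\pi_0B$ is surjective, so the left side is $\pi_0B$. Hence $K$ is trivial.
\end{proof}

\section{Decompositions of perfect module categories}\label{sec:decomp}
Let $\calF$ be a family of subgroups of a finite group $H$, and let $K\notin\calF$ be a subgroup all of whose proper subgroups lie in $\calF$. By \cite[Th.7.13]{NPR24}, there is a pullback of symmetric monoidal stable categories
\begin{equation}\label{eq:npr}\begin{tikzcd}
\Perf_H(A/\calF)\ar[r]\ar[d]&\Perf_H(A/(\calF\cup K))\ar[d]\\
\Perf(\Phi^KA)^{hW_HK}\ar[r]&\Perf(\Phi^KA)^{tW_HK}.
\end{tikzcd}\end{equation}
The unit of the lower right corner has endomorphism ring $(\Phi^KA)^{tW_HK}$; see \cite[Lm.4.2]{Kra20} and \cite[\S4]{Dav26}.

\subsection{The general criterion}
\begin{prop}\label{pr:product}
Let $A$ be a rationally K\"unneth global ring of finite height, and let $\calF$ be a family of subgroups of $H$. The functor
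\[\Perf_H(A/\calF)\to\prod_{(K)\notin\calF}\Perf(\Phi^KA)^{hW_HK}\]
is an equivalence if and only if $[C_H(K):C_K(K)]$ is invertible in $\Phi^KA$ for all $K\notin\calF$.
\end{prop}

\begin{proof}
Apply part 2 of Theorem~\ref{B} to $K\leq N_HK$ and the family of proper subgroups of $K$. It shows that the condition at $K$ is equivalent to the vanishing of the lower right corner of (\ref{eq:npr}). If these corners vanish for all $K\notin\calF$, then each square is a product decomposition, and the functor is an equivalence by induction.

Conversely, suppose that the functor is an equivalence. Fix $K\notin\calF$, and let $\epsilon\in\pi_0^H(A/\calF)$ be the idempotent of the factor indexed by $K$. Let $\calF'$ be the union of $\calF$ with the subgroups of order less than $|K|$, and consider (\ref{eq:npr}) for $\calF'$. The image of $\epsilon$ in the lower left corner is $1$. Its image in the upper right corner is $0$, as it is an idempotent which vanishes on all geometric fixed points. Hence the lower right corner is zero.
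\end{proof}

\subsection{Tempered theories of constant height}
\begin{proof}[Proof of Theorem~\ref{E}]
Theorem~\ref{C} allows us to apply Proposition~\ref{pr:product} with $\calF=\{e\}$. By Lemma~\ref{lm:primes}, the decomposition collapses if and only if the following holds:
\begin{quote}
for every nontrivial abelian $K\leq H$ of rank at most $h$, and every prime $p$ dividing $|C_H(K)/K|$, the group $K$ has $p$-rank $h$.
\end{quote}

Let $h=1$. If every element has prime power order, then a nontrivial cyclic subgroup $K$ is a $p$-group for some $p$, and so is $C_H(K)$. The condition then holds. Otherwise, $H$ contains an element $x$ of order $p\ell$ for distinct primes $p$ and $\ell$, and the condition fails for $K=\langle x^p\rangle$.

Let $h\geq2$. The condition forces every subgroup of prime order to be its own centraliser. A nontrivial $p$-group has a central subgroup of order $p$, so the nontrivial Sylow subgroups of $H$ have prime order. Thus $|H|$ is squarefree, and by H\"older's theorem $H\cong C_a\rtimes C_b$. No element has composite order, so each of $a$ and $b$ is prime or $1$, and $H$ is one of the listed groups. Conversely, in each listed group every nontrivial abelian subgroup is its own centraliser, so the condition holds.
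\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{CMNN20}\small
\bibitem[BCSY24]{BCSY24} T.~Barthel, S.~Carmeli, T.~M.~Schlank and L.~Yanovski. The chromatic Fourier transform. \emph{Forum Math. Pi} 12, 2024.
\bibitem[BDL26]{BDL26} W.~Balderrama, J.~M.~Davies and S.~Linskens. Ambidextrous global spectra and tempered cohomology. arXiv:2603.17853, 2026.
\bibitem[BSY22]{BSY22} R.~Burklund, T.~M.~Schlank and A.~Yuan. The chromatic Nullstellensatz. arXiv:2207.09929, 2022.
\bibitem[CHR65]{CHR65} S.~U.~Chase, D.~K.~Harrison and A.~Rosenberg. Galois theory and Galois cohomology of commutative rings. \emph{Mem. Amer. Math. Soc.} 52, 1965.
\bibitem[CMNN20]{CMNN20} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel. Descent in algebraic $K$-theory and a conjecture of Ausoni--Rognes. \emph{J. Eur. Math. Soc.} 22, 2020.
\bibitem[CSY22]{CSY22} S.~Carmeli, T.~M.~Schlank and L.~Yanovski. Ambidexterity in chromatic homotopy theory. \emph{Invent. Math.} 228, 2022.
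\bibitem[Dav26]{Dav26} J.~M.~Davies. On Galois extensions of geometric fixed point spectra. arXiv preprint, August 2026.
\bibitem[GLP24]{GLP24} D.~Gepner, S.~Linskens and L.~Pol. Global 2-rings and genuine refinements. arXiv:2407.05124, 2024.
\bibitem[Hah16]{Hah16} J.~Hahn. On the Bousfield classes of $H_\infty$-ring spectra. arXiv:1612.04386, 2016.
\bibitem[HL13]{HL13} M.~J.~Hopkins and J.~Lurie. Ambidexterity in $K(n)$-local stable homotopy theory. Preprint, 2013.
\bibitem[HS98]{HS98} M.~J.~Hopkins and J.~H.~Smith. Nilpotence and stable homotopy theory II. \emph{Ann. of Math.} 148, 1998.
\bibitem[Kra20]{Kra20} A.~Krause. The Picard group in equivariant homotopy theory via stable module categories. arXiv:2008.05551, 2020.
\bibitem[Lur19]{Lur19} J.~Lurie. Elliptic cohomology III: tempered cohomology. Preprint, 2019.
\bibitem[Mat16]{Mat16} A.~Mathew. The Galois group of a stable homotopy theory. \emph{Adv. Math.} 291, 2016.
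\bibitem[MM15]{MM15} A.~Mathew and L.~Meier. Affineness and chromatic homotopy theory. \emph{J. Topol.} 8, 2015.
\bibitem[MNN15]{MNN15} A.~Mathew, N.~Naumann and J.~Noel. On a nilpotence conjecture of J.~P.~May. \emph{J. Topol.} 8, 2015.
\bibitem[Nik16]{Nik16} T.~Nikolaus. Stable $\infty$-operads and the multiplicative Yoneda lemma. arXiv:1608.02901, 2016.
\bibitem[NPR24]{NPR24} N.~Naumann, L.~Pol and M.~Ramzi. A symmetric monoidal fracture square. arXiv:2411.05467, 2024.
\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze. On topological cyclic homology. \emph{Acta Math.} 221, 2018.
\bibitem[Rog08]{Rog08} J.~Rognes. Galois extensions of structured ring spectra. Stably dualizable groups. \emph{Mem. Amer. Math. Soc.} 192, 2008.
\bibitem[Rog]{Rog10} J.~Rognes. A Galois extension that is not faithful. Unpublished note.
\bibitem[RW80]{RW80} D.~C.~Ravenel and W.~S.~Wilson. The Morava $K$-theories of Eilenberg--Mac~Lane spaces and the Conner--Floyd conjecture. \emph{Amer. J. Math.} 102, 1980.
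\bibitem[Sch18]{Sch18} S.~Schwede. \emph{Global homotopy theory}. Cambridge University Press, 2018.
\bibitem[Suz62]{Suz62} M.~Suzuki. On a class of doubly transitive groups. \emph{Ann. of Math.} 75, 1962.
\end{thebibliography}
\end{document}
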